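\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}

\title{Cancellation over $D_{4n}$ by elementary moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mannan and O'Shea that free summands
can be cancelled throughout the stable class $\Omega_3(\Z)$ of the dihedral
group of order $4n$. The proof uses Euclid's algorithm and a lemma on units in
finite rings, and quotes no cancellation theorem. It also gives the D(2)
property for these groups without any study of $k$--invariants.
\end{abstract}

\maketitle

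\section{Introduction}\label{intro}

Wall's D(2)--problem dates from his 1965 paper on finiteness conditions
\cite{Wall}. Call a finite connected cell complex a \emph{D(2) complex} if its
cohomology vanishes above dimension 2 for every system of local coefficients.
The problem asks whether such a complex must have the homotopy type of a finite
2--complex. Counterexamples with infinite fundamental group have recently been
announced \cite{OAI,BBMN}, but the question can be put for each fundamental
group separately.

\begin{definition}
A group $G$ has the \emph{D(2) property} if every D(2) complex with fundamental
group $G$ has the homotopy type of a finite 2--complex.
\end{definition}

Write $D_m$ for the dihedral group of order $m$. Johnson proved that the groups
$D_{4n+2}$ have this property \cite{John,John1}, and Mannan proved it for $D_8$
\cite{Mann}.

The second homotopy modules of the D(2) complexes with a given fundamental
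group all lie in one stable class, denoted $\Omega_3(\Z)$. Over
$\La=\Z[D_{4n}]$ it consists of the modules $K$ such that
$K\oplus\La^s\cong J\oplus\La^r$ for some $r,s\geq0$, where $J$ is the kernel
of the matrix (\ref{d2}) below. Mannan and O'Shea determined this class
\cite{MO}, and our purpose is to give a simpler proof of their result.

\begin{thmA}
Let $n\geq1$ and $\La=\Z[D_{4n}]$. If $K\in\Omega_3(\Z)$, then
$K\cong J\oplus\La^r$ for some $r\geq0$.
\end{thmA}

They combined it with O'Shea's realization of $k$--invariants \cite{Shea} and
Johnson's result to obtain:

\begin{thmB}
The D(2) property holds for every finite dihedral group.
\end{thmB}

The proof of Theorem A in \cite{MO} lists candidates for the minimal modules in
$\Omega_3(\Z)$, constructs isomorphisms among them, and rules out all but one
of those that remain. It calls on the Swan--Jacobinski Theorem, on the freeness
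of stably free $\La$--modules, and on cancellation in the stable class of the
augmentation ideal.

A second route is due to Hambleton \cite{Ham}, who proved the D(2) property for
the finite subgroups of $SO(3)$. Theorem A follows from this together with the
earlier classification of actual 2--complexes \cite{Lati,HK}. Hambleton's proof
applies the cancellation theory of Hambleton and Kreck for lattices over
orders. Their general theorem \cite[Theorem A]{HK} (see also \cite{BM}) leaves
one free summand uncancelled, and for subgroups of $SO(3)$ this is removed in
the proof of \cite[Theorem 2.1]{HK}.

That work is the closest to ours. The strategy of moving a unimodular element
by elementary automorphisms is due to Bass \cite{Bass}. From Hambleton and
Kreck we take the ideas of doing so first over a quotient ring, and of
realizing the moves by homotopy equivalences. What is added here is that over
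$D_{4n}$ the whole reduction can be done by hand, using four explicit elements
of $J$. No general theory of lattices is needed, and one argument covers all
values of $r$, including $r=0$. Beyond linear algebra, the proof of Theorem A
uses only Wedderburn's description of finite semisimple rings.

\bigskip
\noindent{\it Outline of Proof of Theorem A}: In \S\ref{unimod} we see that a
free summand of rank one in $(J\oplus\La^r)\oplus\La$ is generated by a
unimodular pair $(x,u)$. To cancel the summand it is enough to move this pair
to $(0,1)$. In \S\ref{euclid} we do so modulo the ideal $A=(1-a)\La$, where
$a$ is a rotation of order $2n$, by Euclid's algorithm. In \S\ref{cancel} we
adjust the coordinate $x_2$ so that $Ax_2$ has finite index in $A$. What is
left is a congruence modulo this index, which we solve by adjusting $u$ and
$x_1$.

\section{Unimodular elements of $J\oplus\La^r$}\label{unimod}

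Let $D_{4n}=\langle a,b\mid a^{2n}=b^2=1,\ aba=b\rangle$, and put
$\Sigma=1+a+\dots+a^{2n-1}$. Modules are right $\La$--modules. Elements of
$\La^m$ are columns, although we print them as rows, and $E_1,\dots,E_m$ is the
standard basis. In the universal cover of the presentation complex, the second
cellular boundary map is
\begin{equation}\label{d2}
\partial=\begin{bmatrix}\Sigma&0&1+ba\\0&1+b&a-1\end{bmatrix}
\colon\La^3\to\La^2,
\end{equation}
as in \cite{Mann,MO}. Its kernel $J$ contains
\begin{align*}
y_1&=(1-a,\ 0,\ 0), & y_2&=(0,\ 1-b,\ 0),\\
y_3&=(0,\ 1-a,\ 1-ba), & y_4&=(1+b,\ 0,\ -\Sigma).
\end{align*}
This follows from $a\Sigma=\Sigma a=\Sigma$, $b\Sigma=\Sigma b$,
$b^2=(ba)^2=1$ and
\[
(1+b)(1-a)+(a-1)(1-ba)=b-aba=0.
\]
(The elements $y_2$ and $-y_3$ also occur in \cite[Lemma 3.1]{MO}.)

For $r\geq0$ let $M_r=J\oplus\La^r\subset\La^{3+r}$. This is the kernel of
(\ref{d2}) with $r$ zero columns appended, a matrix which we still call
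$\partial$.

Let $\epsilon_\pm\colon\La\to\Z$ be the ring homomorphisms with $a\mapsto1$ and
$b\mapsto\pm1$. We apply them to vectors and matrices entry by entry. Apart
from the appended columns,
\[
\epsilon_+(\partial)=\begin{bmatrix}2n&0&2\\0&2&0\end{bmatrix},\qquad
\epsilon_-(\partial)=\begin{bmatrix}2n&0&0\\0&0&0\end{bmatrix}.
\]
Hence $\epsilon_\pm(M_r)$ lies in the kernel $V_\pm\subset\Z^{3+r}$ of
$\epsilon_\pm(\partial)$, where
\begin{equation}\label{V}
V_+=\Z(1,0,-n)\oplus\Z^r,\qquad V_-=\{v\in\Z^{3+r}: v_1=0\}.
\end{equation}

Call $\xi\in\La^m$ \emph{unimodular} if $\sum_i\La\xi_i=\La$. Equivalently,
some $\La$--linear map $\La^m\to\La$ sends $\xi$ to $1$.

\begin{lemma}\label{summand}
Let $\xi\in M_r$, and suppose that $f(\xi)=1$ for some $\La$--linear map
$f\colon M_r\to\La$. Then $\xi$ is unimodular and $r\geq1$.
\end{lemma}

\begin{proof}
Let $f_1(z)\in\Z$ be the coefficient of the identity element in $f(z)$, so that
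\[
f(z)=\sum_{g\in D_{4n}}f_1(zg^{-1})\,g.
\]
The quotient $\La^{3+r}/M_r$ embeds in $\La^2$, so it is free abelian. Thus
$f_1$ extends to an additive map $\La^{3+r}\to\Z$, and the displayed formula
then extends $f$ to a $\La$--linear map on $\La^{3+r}$. So $\xi$ is unimodular.

Suppose $r=0$. By (\ref{V}) we have $\epsilon_-(\xi_1)=0$ and
$\epsilon_+(\xi)=\epsilon_+(\xi_1)(1,0,-n)$. Since $\epsilon_+$ and
$\epsilon_-$ agree modulo 2, every entry of $\epsilon_+(\xi)$ is even. This is
impossible for a unimodular $\xi$.
\end{proof}

Now fix $r\geq0$. We write elements of $M_{r+1}=M_r\oplus\La$ as pairs $(x,u)$,
with $x=(x_1,\dots,x_{3+r})$. A \emph{move} is an operation of one of two
types:
\begin{align*}
\text{(I)}\qquad&(x,u)\mapsto(x+yu,\ u), && y\in M_r,\\
\text{(II)}\qquad&(x,u)\mapsto(x,\ u+\textstyle\sum_i\lambda_ix_i),
&&\lambda_i\in\La.
\end{align*}
Each formula defines an automorphism $\phi$ of the free module $\La^{4+r}$
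satisfying $\partial\phi=\partial$. Moves are therefore automorphisms of
$M_{r+1}$, and they preserve unimodularity.

\section{Reducing modulo $1-a$}\label{euclid}

Let $A=(1-a)\La=\La(1-a)$. This is a two-sided ideal with $\La/A\cong\Z[C_2]$,
so $A=\ker\epsilon_+\cap\ker\epsilon_-$. In this section we move a unimodular
pair to one which is congruent to $(0,1)$ modulo $A$, treating $\epsilon_+$ and
$\epsilon_-$ in turn.

\begin{lemma}\label{lift}
If $v\in V_+$, then $2v=\epsilon_+(y)$ for some $y\in M_r$. If $v\in V_-$, then
$2v=\epsilon_-(y)$ for some $y\in M_r$ with $\epsilon_+(y)=0$.
\end{lemma}

\begin{proof}
It is enough to consider the evident bases of the groups (\ref{V}). For $V_+$
use $y_4$ and the elements $2E_i$ with $i>3$. For $V_-$ use $y_2$, $y_3$ and
the elements $E_i(1-b)$ with $i>3$.
\end{proof}

The factor 2 does not obstruct Euclid's algorithm, as was also observed in the
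proof of \cite[Lemma 4.2]{MO}.

\begin{lemma}\label{alg}
Any pair $(d,t)$ of coprime integers can be taken to a pair with $t=1$ by
operations $d\mapsto d+2kt$ and $t\mapsto t+kd$, where $k\in\Z$.
\end{lemma}

\begin{proof}
The operations preserve coprimality. First make $d\neq0$, and then make $t>0$.
If $t>1$, reduce $d$ modulo $2t$ so that $|d|\leq t$. Coprimality forces
$0<|d|<t$. Now reduce $t$ modulo $d$ into the range $1,\dots,|d|$. This
decreases $t$ and keeps it positive, so on repeating we reach $t=1$.
\end{proof}

\begin{lemma}\label{modA}
Any unimodular pair in $M_r\oplus\La$ can be taken by moves to a pair $(x,u)$
with
\begin{equation}\label{cong}
x_1,\dots,x_{3+r}\in A,\qquad 1-u\in A.
\end{equation}
\end{lemma}

\begin{proof}
Let $(x,u)$ be unimodular, and fix a sign. Write $\epsilon_\pm(x)=dv$, where
$d\in\Z$ and the entries of $v\in V_\pm$ have greatest common divisor 1. (If
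$\epsilon_\pm(x)=0$, take $d=0$ and any such $v$.) Put $t=\epsilon_\pm(u)$. By
unimodularity, $d$ and $t$ are coprime.

Choose $y$ with $\epsilon_\pm(y)=2v$ as in Lemma \ref{lift}, and integers $c_i$
with $\sum_ic_iv_i=1$. The move (I) given by $ky$ replaces $d$ by $d+2kt$. The
move (II) given by $\lambda_i=kc_i$ replaces $t$ by $t+kd$. So by Lemma
\ref{alg} we can make $\epsilon_\pm(u)=1$. The move (I) given by $-x$ then
replaces $x$ by $x(1-u)$, and we have $\epsilon_\pm(x,u)=(0,1)$.

Do this for $\epsilon_+$ and then for $\epsilon_-$. In the second round every
move (I) is given by an element killed by $\epsilon_+$. Hence $\epsilon_+(x)$
remains $0$, and so the moves (II) keep $\epsilon_+(u)=1$. At the end
$\epsilon_\pm(x,u)=(0,1)$ for both signs, which is (\ref{cong}).
\end{proof}

\section{Cancelling a free summand}\label{cancel}

We need the finite case of a lemma of Bass \cite[Lemma 6.4]{Bass}, and include
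the standard proof.

\begin{lemma}\label{bass}
Let $L$ be a left ideal in a finite ring $R$, and let $u\in R$ satisfy
$Ru+L=R$. Then $u+L$ contains a unit.
\end{lemma}

\begin{proof}
An element is a unit if it is a unit modulo the Jacobson radical, and the
quotient by the radical is a product of matrix rings over finite fields. So we
may assume that $R=\mathrm{End}(W)$ for a finite vector space $W$. Write
$1=\rho u+\ell$ with $\ell\in L$. Then $\ell$ is the identity on $\ker u$.
Choose a complement $C$ to $u(W)$, and a linear map $\lambda\colon W\to C$
taking $\ker u$ isomorphically onto $C$. If $(u+\lambda\ell)z=0$, then $uz=0$
and $\lambda z=\lambda\ell z=0$, so $z=0$. Thus $u+\lambda\ell$ is a unit.
\end{proof}

Apply this with $R=\La/q\La$ and $L$ the image of $\sum_i\La x_i$. We find:
\begin{itemize}
\item[$(*)$] If $(x,u)$ is unimodular and $q$ is a positive integer, then a
move (II) makes $u$ a unit modulo $q$, leaving $x$ unchanged.
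\end{itemize}

\begin{lemma}\label{main}
Any unimodular pair $(x,u)\in M_r\oplus\La$ can be taken to $(0,1)$ by moves.
\end{lemma}

\begin{proof}
By Lemma \ref{modA} we may assume (\ref{cong}). This condition is preserved by
every move (II), and by every move (I) for which $y$ has its entries in $A$.

We first arrange that $Ax_2$ has finite index in $A$. By $(*)$ we may assume
that $u$ is a unit modulo 2. Right multiplication by $u$ on $\La\cong\Z^{4n}$
then has odd determinant, so it is injective. Right multiplication by $1-a$ is
injective on $A$, because $z\in A$ and $za=z$ imply $2nz=z\Sigma=0$. Hence
right multiplication by $w=(1-a)^2u$ has nonzero determinant on the free
abelian group $A$.

That determinant is the leading coefficient of the polynomial
\[
p(k)=\det\bigl(A\to A,\ z\mapsto z(x_2+kw)\bigr).
\]
Choose $k\in\Z$ with $p(k)\neq0$, and let $q=|p(k)|$. The move (I) given by
$ky_3(1-a)$ preserves (\ref{cong}) and replaces $x_2$ by $x_2+kw$. After this
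move $Ax_2$ has index $q$ in $A$, so
\begin{equation}\label{index}
qA\subset Ax_2.
\end{equation}

Now use $(*)$ again to make $u$ a unit modulo $q$, say $1-u'u\in q\La$. Both
(\ref{cong}) and (\ref{index}) still hold. The element $\alpha=1-u-x_1$ lies in
$A=(1-a)\La$, so
\[
y=(\alpha u',0,\dots,0)\in y_1\La\subset M_r.
\]
The move (I) given by $y$ fixes $x_2$ and $u$, and replaces $x_1$ by
$x_1'=x_1+\alpha u'u$. By (\ref{index}),
\[
1-u-x_1'=\alpha(1-u'u)\in qA\subset Ax_2.
\]
Thus $1-u\in\La x_1'+\La x_2$, and a move (II) makes $u=1$. A final move (I)
makes $x=0$.
\end{proof}

\begin{thmA}
Let $n\geq1$ and $\La=\Z[D_{4n}]$. If $K\in\Omega_3(\Z)$, then
$K\cong J\oplus\La^r$ for some $r\geq0$.
\end{thmA}

\begin{proof}
Choose $r,s\geq0$ with $K\oplus\La^s\cong M_r$ and $s$ as small as possible.
Suppose $s\geq1$, and let $\xi\in M_r$ correspond to the last basis element of
$\La^s$. By Lemma \ref{summand}, $\xi$ is unimodular and $r\geq1$. By Lemma
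\ref{main}, an automorphism of $M_r=M_{r-1}\oplus\La$ takes $\xi$ to $(0,1)$.
Therefore
\[
K\oplus\La^{s-1}\cong M_r/\xi\La\cong M_{r-1},
\]
contrary to the choice of $s$. So $s=0$.
\end{proof}

Since the moves satisfy $\partial\phi=\partial$, the same induction can be run
on cell complexes, by the method of \cite[\S2]{HK} and \cite[\S2]{Ham}. It
starts from the stable solution of Wall's problem, which is due to Cohen
\cite{Cohen} and Whitehead \cite{Whit}. We write $sS^2$ for a wedge of $s$
copies of $S^2$.

\begin{theorem}[{see \cite[\S\S1--2]{Ham}}]\label{stable}
Let $X$ be a D(2) complex, and let $Y$ be a finite connected 2--complex with
$\pi_1(Y)\cong\pi_1(X)$. Then $X\vee sS^2\simeq Y\vee rS^2$ for some
$r,s\geq0$.
\end{theorem}

\begin{thmB}
The D(2) property holds for every finite dihedral group.
\end{thmB}

\begin{proof}
For $D_{4n+2}$ we quote Johnson's theorem \cite{John,John1}, as is done in
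\cite{MO}. Let $X$ be a D(2) complex with fundamental group $D_{4n}$. Let $Y$
be the presentation complex of \S\ref{unimod} and put $Y_r=Y\vee rS^2$, so that
$\pi_2(Y_r)=M_r$. By Theorem \ref{stable} we may choose a homotopy equivalence
$X\vee sS^2\simeq Y_r$ with $s$ as small as possible, and we use it to identify
the fundamental groups.

Suppose $s\geq1$. The last sphere on the left gives a basis element
$\xi\in M_r$ of a free summand, and
\[
X\vee(s-1)S^2\simeq Y_r\cup_\xi e^3.
\]
By Lemmas \ref{summand} and \ref{main} we have $r\geq1$, and there is an
automorphism $\phi$ of $\La^{3+r}$ with $\partial\phi=\partial$ and
$\phi(\xi)=E_{3+r}$.

Define $h\colon Y_r\to Y_r$ by altering the identity map inside each 2--cell:
pinch a sphere off the $i$th cell, and map this sphere by
$\phi(E_i)-E_i\in\ker\partial=\pi_2(Y_r)$. Then $h$ is the identity on the
1--skeleton and induces $\phi$ on the 2--chains of the universal cover. By
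Whitehead's theorem it is a homotopy equivalence. It takes $\xi$ to the class
$E_{3+r}$ of the last sphere of $Y_r$, so $Y_r\cup_\xi e^3\simeq Y_{r-1}$. This
contradicts the choice of $s$. Hence $s=0$, and $X$ is homotopy equivalent to
the finite 2--complex $Y_r$.
\end{proof}

\end{document}
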